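# Sharp Glivenko–Cantelli Rates for Quantiles on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

### with an application to quantile regression

**Abstract.** Hallin and Liu (2024) showed that measure-transportation-based empirical distribution and quantile functions on a compact Riemannian manifold are uniformly consistent. We determine the rate of that convergence whenever the population quantile function is a $C^{1,\alpha}$ diffeomorphism avoiding the cut locus. For $n$ observations and a well-spread or i.i.d. grid of $n$ points, the largest error is of exact order $(\log n/n)^{1/p}$ in dimension $p\ge3$ and $n^{-1/2}\log n$ in dimension two. No grid chosen independently of the sample gives a better order. In dimension two, the normalized error converges in probability to an explicit constant. Rates follow for quantile regions and contours and for nearest-neighbor quantile regression. The results cover all smooth positive densities on spheres, tori, and polyspheres. They also give the order of the longest edge in the quadratic matching of two uniform samples.

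## 1. Measure transportation and empirical quantiles on manifolds

Throughout, $\mathcal M$ is a smooth, connected, compact Riemannian manifold without boundary, of dimension $p\ge2$, with geodesic distance $d$. The metric is scaled so that the volume measure ${\rm U}$ has mass one. Unless stated otherwise, transports are optimal for the cost $c=d^2/2$. The *quantile function* $\mathbf Q$ of an absolutely continuous distribution ${\rm P}$ is the optimal map from ${\rm U}$ to ${\rm P}$, and the *distribution function* $\mathbf F$ is its inverse. Their empirical versions $\mathbf F^{(n)}$ and $\mathbf Q^{(n)}$ come from the optimal matching of a sample $Y_1,\dots,Y_n$ with a grid approximating ${\rm U}$.

These definitions are due to Hallin and Liu (2024), who build on the Euclidean theory of Hallin et al. (2021). Their main asymptotic result (their Proposition 3.1) is the Glivenko–Cantelli property
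$$\max_{i\le n}d\big(\mathbf F^{(n)}(Y_i),\mathbf F(Y_i)\big)\to0\quad\text{a.s.},\tag{1.1}$$
with analogues for $\mathbf Q^{(n)}$ and for conditional quantiles. No rate is given.

Most known rates concern integrated errors. See Manole et al. (2024) for maps, González-Sanz, Mordant and Sheng (2026) for potentials, and Kitagawa, Letrouit and Mérigot (2025) for stability on manifolds. Uniform bounds can be deduced from integrated ones by monotonicity, as in Ambrosio, Glaudo and Trevisan (2019), Ghosal and Sen (2022), and D'Achille, Mattesini and Trevisan (2026). This loses a power of $n$, because an $L^2$ error of order $n^{-1/p}$ yields only a uniform error of order $n^{-2/(p(p+2))}$.

The closest work is the linearization theory of Goldman, Huesmann and Otto (2021, 2023) and Goldman and Huesmann (2022). Following Caracciolo et al. (2014) and Ambrosio, Stra and Trevisan (2019), they compare the displacement with the gradient of the solution of a Poisson equation. They do so locally uniformly, for a uniform sample on the flat torus transported to Lebesgue measure. In that special case, upper bounds like ours should also be accessible from their estimates. As Goldman, Huesmann and Otto (2023) point out, their approach does not treat two discrete marginals, which is the situation in (1.1). For two discrete marginals on surfaces, Clozeau and Mattesini (2023) obtain averaged estimates and Xu (2026) expands the expected cost.

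We show that the order of (1.1) is $\rho_n$, where, for $n\ge3$,
$$\rho_n:=\frac{\log n}{\sqrt n},\quad\delta_n:=\frac{(\log n)^{3/4}}{\sqrt n}\quad(p=2),\qquad\rho_n=\delta_n:=\Big(\frac{\log n}{n}\Big)^{1/p}\quad(p\ge3).$$
To our knowledge, this is new for two discrete marginals even when ${\rm P}={\rm U}$ on a flat torus. The limiting constant for $p=2$ appears to be new in the semidiscrete case as well.

Write $W_\infty$ for the $\infty$-Wasserstein distance. Apart from textbook tools, the proofs use the following results.

**Proposition 1.1.**

*(i) The optimal plan between ${\rm U}$ and an absolutely continuous ${\rm P}$ is unique and is induced by a map. There are Lipschitz functions $\phi,\psi$ with $\phi(u)+\psi(y)\le c(u,y)$ everywhere and with equality on the support of that plan. If equality holds at $(u,y)$ and $\phi$ is differentiable at $u$, then $y=\exp_u(-\nabla\phi(u))$.*

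*(ii) For every $a>0$ there is $C$ such that the empirical measure of $n$ i.i.d. uniform points lies within $W_\infty$-distance $C\delta_n$ of ${\rm U}$, with probability at least $1-Cn^{-a}$.*

*(iii) A convex function $\varphi:\mathbb R^p\to\mathbb R$ with $|\partial\varphi(E)|=|E|$ for all Borel sets $E$ is a quadratic polynomial.*

Part (i) is due to McCann (2001), and part (ii) is Theorem 2 of García Trillos et al. (2020). Part (iii) is the Jörgens–Calabi–Pogorelov theorem for Alexandrov solutions; see Caffarelli and Li (2003) and Figalli (2017, Chapter 4).

## 2. Quantile functions and grids

### 2.1. Regularity conditions

**Assumption 1.** For some $\alpha\in(0,1)$, $\mathbf Q$ is a $C^{1,\alpha}$ diffeomorphism of $\mathcal M$, and $\mathbf Q(u)\notin{\rm Cut}(u)$ for all $u$.

Under this assumption, let $A(u)$ be the Hessian at $u$ of $c(\cdot,\mathbf Q(u))-\phi$. It is positive definite by Lemma A.1. On a flat torus, $A=D\mathbf Q$.

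**Example 2.1.** Assumption 1 holds for every positive Hölder density on a flat torus (Cordero-Erausquin, 1999). It holds for every smooth positive density on a sphere (Loeper, 2011) or a polysphere (Figalli, Kim and McCann, 2013).

**Example 2.2.** On any $\mathcal M$, it holds for ${\rm P}={\rm U}$. More generally, it holds for the image of ${\rm U}$ under $\exp(\nabla f)$ when $f\in C^{2,\alpha}$ is small in $C^2$ (Villani, 2009, Theorem 13.5).

**Remark 2.1.** Assumption 1 forces the density to be positive and Hölder continuous, while Hallin and Liu (2024) require only a bounded density for (1.1). On the other hand, it includes none of their curvature and convexity conditions on $\mathcal M$.

### 2.2. Grids

We identify a grid with its empirical measure $\mu$, and we allow $\mu$ to be any probability measure on $\mathcal M$. Let
$$\omega_\mu(R):=\sup_h R^{-p}\Big|\int h\,{\rm d}(\mu-{\rm U})\Big|,$$
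where $h$ ranges over the $C^2$ functions supported in a ball of radius $R$ with $|\nabla h|\le1$ and $|\nabla^2h|\le1/R$. Call a number *dyadic* if it is an integer power of $2$. Set
$$w(\mu):=W_\infty(\mu,{\rm U}),\qquad\Delta(\mu):=w(\mu)+\sum_{R\text{ dyadic},\ w(\mu)\le R\le1}\omega_\mu(R).$$
Coupling $\mu$ with ${\rm U}$ gives $\omega_\mu(R)\le Cw(\mu)$ for $R\ge w(\mu)$. Hence every grid satisfies
$$\Delta(\mu)\le Cw(\mu)\log\big(2+1/w(\mu)\big).\tag{2.1}$$

**Example 2.3** (centroidal grids). Partition $\mathcal M$ into $N$ cells of volume $1/N$ and diameter at most $s=CN^{-1/p}$ (Gigante and Leopardi, 2017). Place a gridpoint $g$ at a Fréchet mean of each cell $E$. Then $w(\mu)\le2s$, and $w(\mu)\ge s/C$ by a volume comparison. For large $N$ we have $\int_E\exp_g^{-1}(u)\,{\rm dU}(u)=0$. Taylor's formula then gives $\omega_\mu(R)\le Cs^2/R$ for $R\ge w(\mu)$. Thus $\Delta(\mu)\le CN^{-1/p}$.

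**Example 2.4.** The semidiscrete choice $\mu={\rm U}$ has $\Delta(\mu)=0$.

We also consider the *i.i.d. grid*, which consists of $n$ independent uniform points drawn independently of the sample.

## 3. Empirical distribution and quantile functions

### 3.1. The Glivenko–Cantelli rate

Let $\Gamma_n$ be any optimal plan between $\mu$ and the empirical measure of $Y_1,\dots,Y_n$. Define
$$L_n^{\mathbf F}:=\max_{(u,y)\in{\rm supp}\,\Gamma_n}d\big(u,\mathbf F(y)\big),\qquad L_n^{\mathbf Q}:=\max_{(u,y)\in{\rm supp}\,\Gamma_n}d\big(\mathbf Q(u),y\big).$$
For a matching with an $n$-point grid, $L_n^{\mathbf F}$ is the maximum in (1.1), and $L_n^{\mathbf Q}$ is the largest error of $\mathbf Q^{(n)}$ over the grid. The upper bound allows the sampling distribution to differ from ${\rm P}$, which is needed in Section 4. The propositions below are proved in Appendix B.

**Proposition 3.1** (Glivenko–Cantelli rate). *Let ${\rm P}$ satisfy Assumption 1. Let $Y_1,\dots,Y_n$ be i.i.d. from $\widetilde{\rm P}$, where $|{\rm d}\widetilde{\rm P}/{\rm dP}-1|\le b$. For every $a>0$ there is $C=C(\mathcal M,{\rm P},a)$ such that, for every $n\ge3$ and every nonrandom $\mu$,*
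$$\max(L_n^{\mathbf F},L_n^{\mathbf Q})\le C\big(\rho_n+\Delta(\mu)+b\big)$$
*with probability at least $1-Cn^{-a}$. For the i.i.d. grid, the same holds without the term $\Delta(\mu)$.*

For samples from ${\rm P}$ and centroidal or i.i.d. grids of $n$ points, both errors are therefore $O(\rho_n)$ almost surely. This order cannot be improved.

**Proposition 3.2** (lower bound). *Let $Y_1,\dots,Y_n$ be i.i.d. from ${\rm P}$ satisfying Assumption 1. There is $C=C(\mathcal M,{\rm P})$ such that, for every sequence of grids independent of the sample,*
$$\mathbb P\big[\min(L_n^{\mathbf F},L_n^{\mathbf Q})\ge\rho_n/C\big]\to1.$$

### 3.2. The exact constant on surfaces

**Proposition 3.3.** *Let $p=2$, and let $Y_1,\dots,Y_n$ be i.i.d. from ${\rm P}$ satisfying Assumption 1. Suppose that the grids are either nonrandom with $\Delta(\mu_n)=o(\rho_n)$, or i.i.d. Put $\lambda=1$ in the first case and $\lambda=2$ in the second. Then, in probability,*
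$$\frac{\sqrt n}{\log n}L_n^{\mathbf F}\to\sqrt{\frac{\lambda}{4\pi}}\ \max_{\mathcal M}\ (\det A)^{1/4}\,\|A^{-1/2}\|,$$
$$\frac{\sqrt n}{\log n}L_n^{\mathbf Q}\to\sqrt{\frac{\lambda}{4\pi}}\ \max_{\mathcal M}\ (\det A)^{1/4}\,\|D\mathbf Q\,A^{-1/2}\|,$$
*where $\|\cdot\|$ is the operator norm.*

The first maximum is the fourth root of the largest condition number of $A$. On a surface that is not normalized, both limits are multiplied by the square root of the area. For uniform data on the unit sphere of $\mathbb R^3$, the limits equal $1$ with a centroidal grid and $\sqrt2$ with an i.i.d. grid.

### 3.3. Empirical quantile regions and contours

Let $\mu$ be a finite grid, and let $\mathbf Q^{(n)}(u)$ be any observation that receives mass from the gridpoint $u$. Quantile regions and contours have the form $\mathbf Q(\mathcal C)$, where $\mathcal C$ is a reference cap, strip, or contour.

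For any nonempty closed $\mathcal C$, let $\mathcal C_\mu$ be the set of gridpoints within distance $w(\mu)$ of $\mathcal C$. The Hausdorff distance $d_{\rm H}(\mathcal C_\mu,\mathcal C)$ is at most $w(\mu)$. Hence
$$\sup_{\mathcal C}d_{\rm H}\big(\mathbf Q^{(n)}(\mathcal C_\mu),\mathbf Q(\mathcal C)\big)\le L_n^{\mathbf Q}+{\rm Lip}(\mathbf Q)\,w(\mu).\tag{3.1}$$
A single matching with a centroidal grid thus estimates the regions and contours of all orders, about all centers, at rate $\rho_n$. If the center is itself estimated, its error must be added.

**Remark 3.1.** By Proposition 1.1(ii), $L_n^{\mathbf F}\ge w(\mu)-C\delta_n$ with high probability. Together with (2.1), the results above therefore determine the error for *every* nonrandom grid, up to one logarithmic factor.

The cap-type grids of Hallin and Liu (2024), with $n_R$ contours, have no point between the pole and a first contour enclosing volume $1/(n_R+1)$. Their uniform error is thus at least of order $n_R^{-1/p}$. For $n_R\asymp\sqrt n$, this is much larger than $\rho_n$.

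## 4. Riemannian quantile regression

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. copies of $(X,Y)$, where $X$ takes values in a Polish space with metric $d_X$. Fix a covariate value $x$. Write $f(\cdot\,|\,x)$ and $\mathbf Q(\cdot\,|\,x)$ for the conditional density and quantile function of $Y$.

The $k$-nearest-neighbor estimator of Hallin and Liu (2024) couples a finite grid $\mu$ optimally with the responses of the $k$ covariates closest to $x$. It takes as $\mathbf Q^{(n)}_k(u\,|\,x)$ one of the responses receiving mass from $u$. The rule for choosing among them plays no role below.

**Assumption 2.** The law of $Y$ given $X=x$ satisfies Assumption 1. Moreover, for some $\beta,q,C_X>0$:

1. $|f(y\,|\,x')-f(y\,|\,x)|\le C_X\,d_X(x,x')^\beta$ for all $x'$ and $y$;
2. $d_X(X,x)$ has no atoms, and $\mathbb P[d_X(X,x)\le h]\ge h^q/C_X$ for $0<h\le1$.

**Proposition 4.1.** *Under Assumption 2, for every $a>0$ there is $C$ such that, for $3\le k<n$ and every nonrandom finite grid $\mu$,*
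$$\max_{u\in{\rm supp}\,\mu}d\big(\mathbf Q^{(n)}_k(u\,|\,x),\mathbf Q(u\,|\,x)\big)\le C\big(\rho_k+(k/n)^{\beta/q}+\Delta(\mu)\big)$$
*with probability at least $1-Ck^{-a}$.*

Take a centroidal grid of at least $k$ points and choose $k$ to balance the first two terms. The resulting rate is $(\log n/n)^{\beta/(p\beta+q)}$ for $p\ge3$ and $(\log^2n/n)^{\beta/(2\beta+q)}$ for $p=2$. It extends to conditional regions and contours as in (3.1). We do not claim a matching lower bound for regression.

## Appendix A. The transport problem in local coordinates

Constants $C$ may change from line to line. They depend only on $\mathcal M$, ${\rm P}$, and the exponent $a$.

### A.1. The reduced cost

We pull the observations back by $\mathbf F$ and subtract the potentials, as is also done in Xu (2026). Put
$$D(u,z):=c(u,\mathbf Q(z))-\phi(u)-\psi(\mathbf Q(z))\ge0.$$
Let $Z_i:=\mathbf F(Y_i)$, with empirical measure $\nu$. The image $\pi$ of $\Gamma_n$ under $(u,y)\mapsto(u,\mathbf F(y))$ is a $D$-optimal plan between $\mu$ and $\nu$. Moreover,
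$$L:=\max_{{\rm supp}\,\pi}d(u,z)=L_n^{\mathbf F},\qquad L/C\le L_n^{\mathbf Q}\le CL.$$

**Lemma A.1.** *The tensor $A$ is positive definite and $\alpha$-Hölder. In coordinates near the diagonal,*
$$\partial_zD(u,z)=A(z)(z-u)+O(|z-u|^2).\tag{A.1}$$
*On $\mathcal M\times\mathcal M$ we have $d^2/C\le D\le Cd^2$. The local Lipschitz constant of $D(u,\cdot)$ at $z$ is at most $Cd(u,z)$.*

*Proof.* The cost $c$ is smooth near the graph of $\mathbf Q$, and $c-\phi-\psi$ attains its minimum $0$ on that graph. Hence
$$\partial\phi(u)=c_u(u,\mathbf Q(u)),\qquad\partial\psi(y)=c_y(\mathbf F(y),y)$$
almost everywhere. The potentials are Lipschitz and the right-hand sides are continuous, so these identities hold everywhere. In particular $\phi\in C^{2,\alpha}$. By Proposition 1.1(i), $D$ vanishes only on the diagonal.

Differentiating the first identity gives $A=-c_{uy}D\mathbf Q$. This is Hölder continuous, and it is invertible because $c_{uy}$ is nonsingular off the cut locus. As a Hessian at a minimum, $A$ is symmetric and nonnegative, hence positive definite.

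The second identity gives
$$\partial_zD(u,z)=D\mathbf Q(z)^\top\big[c_y(u,\mathbf Q(z))-c_y(z,\mathbf Q(z))\big],$$
which yields (A.1). The remaining claims follow from (A.1) near the diagonal. Away from it, they follow from compactness and the Lipschitz continuity of $D$. ∎

### A.2. Charts

For each $o\in\mathcal M$, we fix a chart sending $o$ to $0$, in which ${\rm U}$ is Lebesgue measure and $A(o)$ has matrix $a_oI$.

To construct these charts, take any chart and replace its first coordinate by the primitive of the volume density in that coordinate. Cover $\mathcal M$ by finitely many charts of this kind. Then compose with a translation and a linear map of determinant one.

The resulting charts contain a ball of fixed radius. They and their inverses have uniformly bounded derivatives, and $1/C\le a_o\le C$. In all of them,
$$|z-u|/C_*\le d(u,z)\le C_*|z-u|$$
for a fixed $C_*$. We fix $r_0>0$ so small that the constructions below, at scales at most $r_0$, stay inside the charts and in the region where (A.1) holds.

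Let $\Lambda_o:\mathbb R^p\to T_o\mathcal M$ be the differential at $0$ of the inverse chart. Since $|\det\Lambda_o|=1$ and $\Lambda_o^*A(o)\Lambda_o=a_oI$,
$$\Lambda_o=(\det A(o))^{1/(2p)}A(o)^{-1/2}O_o\tag{A.2}$$
for some linear isometry $O_o$.

### A.3. Kernels

Let $\eta$ be a smooth radial probability density with compact support in the open unit ball, and put $\eta_R:=R^{-p}\eta(\cdot/R)$. Let $K_R$ be the gradient of the Newtonian potential of $\eta_R$. Thus ${\rm div}\,K_R=\eta_R$, and $K_R(v)=v/(|\mathcal S^{p-1}|\,|v|^p)$ for $|v|\ge R$.

For $R\le S$, the field $K_{R,S}:=K_R-K_S$ is smooth and odd. It vanishes for $|v|\ge S$ and satisfies $|K_{R,S}(v)|\le C(R+|v|)^{1-p}$.

For a unit vector $e$, put $V_e:=(\eta_1-\eta_2)e-\nabla(e\cdot K_{1,2})$. This field is supported in $\{|v|<2\}$. It is divergence-free, because $K_{1,2}$ is a gradient. By scaling,
$$(\eta_R-\eta_{2R})\,e=\nabla(e\cdot K_{R,2R})+R^{-p}V_e(\cdot/R).\tag{A.3}$$

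In the chart at $o$, define the *local mean displacement* and the *linear term* by
$$\Theta_o(R):=\int\eta_R(z)(z-u)\,{\rm d}\pi(u,z),\qquad H_o(R,S):=\int K_{R,S}\,{\rm d}(\nu-\mu).$$

## Appendix B. Proofs

Lemma B.1 compares individual displacements with $\Theta_o$, by a compactness argument in the spirit of Avellaneda and Lin (1987). Lemma B.4 compares $\Theta_o$ with $H_o$, scale by scale, through (A.3).

The gradient term in (A.3) is controlled by the marginal constraints. The divergence-free term is the main difficulty when both marginals are discrete. We handle it by moving the sample along the flow of $V_e$. This preserves the law of the sample, so it hardly changes the optimal cost (Lemmas B.2 and B.3). The first variation of the cost must then be small.

"With high probability" (w.h.p.) means with probability at least $1-Cn^{-a}$, where $a$ is arbitrary. Polynomially many such events may be intersected. We write $\delta=\delta_n$ and $\rho=\rho_n$. Note that $\delta\le\rho$ and $\log n\le n\delta^p$.

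### B.1. Two deterministic lemmas

In this subsection, $\mu$ and $\nu$ are arbitrary probability measures and $\pi$ is a $D$-optimal plan between them. Put $W:=\max(w(\mu),w(\nu))$. Comparing $\pi$ with a $W_\infty$-optimal coupling gives
$$\int d^2\,{\rm d}\pi\le CW^2.\tag{B.1}$$

**Lemma B.1.** *For all $\epsilon>0$ and $M\ge1$ there is $\kappa\in(0,1)$ with the following properties.*

*(i) If $W\le\kappa$, then $L\le\epsilon$.*

*(ii) If $L\le\ell\le\kappa$ and $W\le\kappa\ell$, then $|z-u-\Theta_o(M\ell)|\le\epsilon\ell$ for every $o$ and every $(u,z)\in{\rm supp}\,\pi$ with $d(z,o)\le\ell$.*

*Proof.* (i) Take a sequence of plans with $W\to0$, and support points converging to some $(u,z)$. By (B.1), the plans converge weakly to the diagonal coupling of ${\rm U}$. Every diagonal point is therefore a limit of support points.

It follows that the diagonal together with $(u,z)$ is $D$-cyclically monotone. For equally spaced points $u=u_0,\dots,u_m=z$ on a minimizing geodesic,
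$$D(u,z)\le\sum_{j<m}D(u_j,u_{j+1})\le C/m.$$
Letting $m\to\infty$ gives $u=z$.

(ii) Suppose the claim fails along a sequence with $\kappa\to0$. In the chart at $o$, divide lengths by $\ell$ and masses by $\ell^p$. The rescaled marginals converge vaguely to Lebesgue measure, since $W/\ell\to0$. The rescaled plans are supported in $\{|z-u|\le C_*\}$.

Along a subsequence, these plans therefore converge vaguely to a measure $\pi_\infty$ whose two marginals are Lebesgue measure on $\mathbb R^p$. We may assume that the offending support points converge to some $(u_0,z_0)$.

By (A.1), $D(\ell u,\ell z)/(a_o\ell^2)\to|z-u|^2/2$ locally uniformly. Hence ${\rm supp}\,\pi_\infty\cup\{(u_0,z_0)\}$ is cyclically monotone. By Rockafellar's theorem, it lies in the graph of $\partial\varphi$ for a closed convex function $\varphi$. Both $\varphi$ and $\varphi^*$ have dense convex domains, so both are finite everywhere. For Borel sets $E$,
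$$|\partial\varphi(E)|=|\{z:\nabla\varphi^*(z)\in E\}|=\pi_\infty(E\times\mathbb R^p)=|E|.$$

By Proposition 1.1(iii), $\nabla\varphi(u)-u$ is affine. It is also bounded, so it equals the constant $z_0-u_0$. Therefore
$$\Theta_o(M\ell)/\ell\to\int\eta_M(z)(z-u)\,{\rm d}\pi_\infty=z_0-u_0,$$
a contradiction. ∎

**Lemma B.2.** *There is a constant $C_0$ such that the cost $D_\ell:=\min(D,C_0\ell d)$ has the following properties for every $\ell>0$. It is $C\ell$-Lipschitz in $z$. If $\ell\ge\max(L,w(\mu))$, the optimal $D_\ell$-cost between $\mu$ and $\nu$ equals $\int D\,{\rm d}\pi$.*

*Proof.* Take $C_0$ large enough that $D_\ell=D$ on $\{d\le\ell\}$. By Lemma A.1, $D_\ell=C_0\ell d$ on $\{d>CC_0\ell\}$. Elsewhere, the local Lipschitz constant of $D(u,\cdot)$ is $O(\ell)$. This proves the first claim.

Let $f,f'$ be continuous dual potentials for $\pi$. Thus $f(u)+f'(z)\le D(u,z)$, with equality on ${\rm supp}\,\pi$. Suppose that $u_1,u_2\in{\rm supp}\,\mu$ are within distance $3\ell$, and choose $z_1$ with $(u_1,z_1)\in{\rm supp}\,\pi$. Then
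$$f(u_2)-f(u_1)\le D(u_2,z_1)\le C\ell^2.$$
Every point of $\mathcal M$ is within $\ell$ of ${\rm supp}\,\mu$. Chaining along geodesics therefore gives
$$f(u)-f(u')\le C\ell\,\big(d(u,u')+\ell\big)\qquad\text{for }u,u'\in{\rm supp}\,\mu.$$

Now let $u\in{\rm supp}\,\mu$ and $z\in{\rm supp}\,\nu$ with $d(u,z)\ge\ell$. Choose $u'$ with $(u',z)\in{\rm supp}\,\pi$. Then
$$f(u)+f'(z)=f(u)-f(u')+D(u',z)\le C\ell\,d(u,z),$$
where $C$ does not depend on $C_0$. For $C_0$ large, we thus have $f+f'\le D_\ell\le D$ on ${\rm supp}\,\mu\times{\rm supp}\,\nu$. The second claim follows by weak duality. ∎

### B.2. Linearization

**Lemma B.3.** *Let $\delta\le R\le1$, $\theta:=R/\delta$, and $t:=\delta\theta^{-1/6}$. Let $\xi_1,\dots,\xi_m$ be i.i.d. uniform on the cube $[-2R,2R)^p$, with $m\le CnR^p$. Let $\Phi$ be a measure-preserving map of the cube that moves each point by at most $t$. If $J$ is symmetric and 1-Lipschitz in each of its $m$ arguments, then w.h.p.*
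$$|J(\Phi\xi_1,\dots,\Phi\xi_m)-J(\xi_1,\dots,\xi_m)|\le CnR^p\,t\,\theta^{-1/6}.$$

*Proof.* Divide the cube into cells of side $r:=4R/\lceil\theta^{1/2}\rceil$. Then $r\asymp\delta\theta^{1/2}$ and $r\ge t$. Write $[v]$ for the center of the cell containing $v$. For cell centers $v_1,\dots,v_m$, set
$$\bar J(v_1,\dots,v_m):=\mathbb E\,J(v_1+\zeta_1,\dots,v_m+\zeta_m),$$
where the $\zeta_i$ are i.i.d. uniform on $[-r/2,r/2)^p$. The function $\bar J$ is again symmetric and 1-Lipschitz in each argument.

McDiarmid's inequality, applied conditionally on the cells, gives w.h.p.
$$|J(\xi)-\bar J([\xi])|\le Cr\sqrt{m\log n}.$$
The same bound holds for $\Phi\xi$, which has the law of $\xi$.

Let $N_{vv'}$ be the number of indices $i$ with $[\xi_i]=v$ and $[\Phi\xi_i]=v'$. By symmetry of $\bar J$ and Kantorovich–Rubinstein duality,
$$|\bar J([\xi])-\bar J([\Phi\xi])|\le\min_\sigma\sum_i\big|[\xi_i]-[\Phi\xi_{\sigma(i)}]\big|=\sup_{{\rm Lip}(h)\le1}\sum_{v\ne v'}N_{vv'}\big(h(v)-h(v')\big).$$
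For each fixed $h$, the last sum has mean zero, because $\Phi$ preserves measure. We may therefore replace $N_{vv'}$ by $N_{vv'}-\mathbb EN_{vv'}$.

Only touching cells contribute, and there are at most $C(R/r)^p$ such pairs. For each pair, $|h(v)-h(v')|\le Cr$, and $N_{vv'}$ is binomial with mean at most $Cntr^{p-1}$. By Bernstein's inequality, w.h.p.
$$|J(\Phi\xi)-J(\xi)|\le Cr\sqrt{nR^p\log n}+Cr(R/r)^p\Big(\sqrt{ntr^{p-1}\log n}+\log n\Big).$$
Since $\log n\le n\delta^p$ and $p\ge2$, the right-hand side is at most
$$CnR^p\delta\big(\theta^{(1-p)/2}+\theta^{(1-p)/4-1/12}\big)\le CnR^p\delta\,\theta^{-1/3}=CnR^p\,t\,\theta^{-1/6}.\qquad∎$$

We now return to the sample. We may assume $b\le1/2$, since Proposition 3.1 is otherwise trivial. The common law $\widetilde{\rm U}$ of the $Z_i$ has density in $[1-b,1+b]$. We claim that
$$w(\nu)\le C(\delta+b)\quad\text{w.h.p.}\tag{B.2}$$

Let $\mathsf h>0$ be the Cheeger constant of $\mathcal M$. For a closed set $E$ with closed $s$-neighborhood $E^s$, put $m_E:=\min({\rm U}(E),1-{\rm U}(E))$. The coarea formula gives
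$${\rm U}(E^s\setminus E)\ge\mathsf hs\,\big(m_E-{\rm U}(E^s\setminus E)\big).$$
With $s=2b/\mathsf h$, this yields ${\rm U}(E^s)\ge{\rm U}(E)+bm_E\ge\widetilde{\rm U}(E)$. By Strassen's theorem, each $Z_i$ can be coupled with a uniform point at distance at most $s$. Now (B.2) follows from Proposition 1.1(ii).

Fix a maximal $\delta$-separated set $\mathcal N\subset\mathcal M$. It has at most $Cn$ points, and every point of $\mathcal M$ is within $\delta$ of it. Put
$$w:=\delta+b+w(\mu).$$

**Lemma B.4.** *Let $\mu$ be nonrandom. W.h.p., for all $o\in\mathcal N$ and all dyadic $\ell,R,S$ with $\max(L,w)\le\ell\le R\le S\le r_0$,*
$$|\Theta_o(R)-\Theta_o(S)-H_o(R,S)|\le C\ell\big((\ell/R)^{1/6}+S^\alpha\big),\tag{B.3}$$
$$|\Theta_o(R)|\le C\min(L,wR^{-p}).\tag{B.4}$$

*Proof.* We work on the event (B.2). For $R\ge w$, balls of radius $O(R)$ then have $\nu$-mass $O(R^p)$. This and (B.1) give (B.4).

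To prove (B.3), fix $o$, dyadic numbers $w\le\ell\le R\le r_0$, and a coordinate vector $e$. There are polynomially many such choices. We integrate each term of (A.3), evaluated at $z$, against $(z-u)\,{\rm d}\pi$.

*Step 1: the gradient term.* The function $h:=e\cdot K_{R,2R}$ has second derivatives of order $R^{-p-1}$. If $L\le\ell$, only a set of $\pi$-mass $O(R^p)$ contributes to the remainder in Taylor's formula. Hence
$$\Big|\int\nabla h(z)\cdot(z-u)\,{\rm d}\pi-\int h\,{\rm d}(\nu-\mu)\Big|\le C\ell^2/R.\tag{B.5}$$

*Step 2: moving the sample.* Write $\widetilde{\rm U}=(1-b){\rm U}+b{\rm U}'$ with ${\rm U}'\le2{\rm U}$, and generate the sample from this mixture. Let $I$ be the set of indices $i$ for which $Z_i$ is drawn from ${\rm U}$ and falls in the cube $[-2R,2R)^p$ of the chart at $o$. W.h.p., $|I|\le CnR^p$, and at most $C(bnR^p+\log n)$ other points fall in the cube.

Let $V:=V_e/(1+\|V_e\|_\infty)$, and let $\Phi_s$ be the flow of $V(\cdot/R)$. This flow preserves the cube and Lebesgue measure. With $t$ and $\theta$ as in Lemma B.3, let $Z^\pm$ be the sample obtained by applying $\Phi_{\pm t}$ to the points indexed by $I$.

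Let $J(z_1,\dots,z_n)$ be $n$ times the optimal $D_\ell$-cost between $\mu$ and the empirical measure of $z_1,\dots,z_n$. This is a nonrandom symmetric function. By Lemma B.2, it is $C\ell$-Lipschitz in each argument.

Given $I$ and the points not indexed by $I$, the remaining points are i.i.d. uniform on the cube. Lemma B.3 therefore gives, w.h.p.,
$$|J(Z^\pm)-J(Z)|\le C\ell\,nR^p\,t\,\theta^{-1/6}.\tag{B.6}$$
No condition on $L$ has been used in this step.

*Step 3: the divergence-free term.* Suppose now that $L\le\ell$. Write $\pi=n^{-1}\sum_i\pi_i\otimes\delta_{Z_i}$, where $\delta_{Z_i}$ is a Dirac mass. By Lemma B.2,
$$J(Z)=\sum_i\int D(u,Z_i)\,{\rm d}\pi_i(u).$$
The same $\pi_i$ define a coupling of $\mu$ with $Z^\pm$, and $D_\ell\le D$. Hence
$$J(Z^\pm)-J(Z)\le\sum_{i\in I}\int\big[D(u,\Phi_{\pm t}Z_i)-D(u,Z_i)\big]\,{\rm d}\pi_i(u).$$

For $|s|\le t\le\ell\le R$, formula (A.1) and the Hölder continuity of $A$ give
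$$\partial_zD(u,\Phi_sZ_i)=a_o(Z_i-u)+O(t+\ell R^\alpha).$$
Also $V(\Phi_sZ_i/R)=V(Z_i/R)+O(t/R)$. Integrating over $s$, we obtain
$$J(Z^\pm)-J(Z)\le\pm\,t\,a_o\sum_{i\in I}\int V(Z_i/R)\cdot(Z_i-u)\,{\rm d}\pi_i(u)+CnR^p\,t\,(t+\ell R^\alpha).$$

Use (B.6) for both signs, and note that $t\le\ell\theta^{-1/6}$. The sum over $I$ is then at most $CnR^p\ell(\theta^{-1/6}+R^\alpha)$ in absolute value. The other points in the cube contribute at most $C\ell(bnR^p+\log n)\le CnR^p\ell(b+\theta^{-p})$. Since $\delta\le\ell$ and $b\le\ell\le\ell/R$,
$$\Big|\int R^{-p}V_e(z/R)\cdot(z-u)\,{\rm d}\pi\Big|\le C\ell\big((\ell/R)^{1/6}+R^\alpha\big).\tag{B.7}$$

By (A.3), the bounds (B.5) and (B.7) prove (B.3) for $S=2R$. Summing over the dyadic scales between $R$ and $S$ gives two geometric series, and hence the general case. ∎

**Proof of Proposition 3.1.** We first bound the linear term. For $\delta\le R\le S\le r_0$, the kernel $K_{R,S}$ has integral zero, $L^1$ norm at most $C$, and supremum at most $C\delta^{1-p}$. Its squared $L^2$ norm is at most $C\log n$ if $p=2$, and at most $C\delta^{2-p}$ if $p\ge3$. By Bernstein's inequality, w.h.p.
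$$\Big|\int K_{R,S}\,{\rm d}\nu\Big|\le C(\rho+b)\tag{B.8}$$
for all $o\in\mathcal N$ and all dyadic $R,S$ in this range.

Each component of $R^pK_{R,2R}/C$ is admissible in the definition of $\omega_\mu(C'R)$, for a fixed dyadic $C'\ge1$. Hence, for dyadic $w\le R\le S\le r_0$,
$$\Big|\int K_{R,S}\,{\rm d}\mu\Big|\le C\Delta(\mu).\tag{B.9}$$

Put $\epsilon:=1/(8C_*)$. Fix dyadic constants $M\ge1$ and $S\le r_0$ such that $C(M^{-1/6}+S^\alpha)\le\epsilon$, where $C$ is the constant in (B.3). Let $\kappa$ be given by Lemma B.1 for $\epsilon$ and $M$.

We have $w\le\rho+b+\Delta(\mu)$ and $L\le{\rm diam}\,\mathcal M$. We may therefore assume that $w$ is smaller than any fixed constant. By (B.2) and Lemma B.1(i), we then have $2L\le\min(\kappa,S/M)$ w.h.p.

By (B.2), $\max(W,w)\le Cw$. If $L\le Cw/\kappa$, there is nothing to prove. Otherwise, let $\ell$ be the dyadic number in $[L,2L)$. Then Lemmas B.1(ii) and B.4 both apply.

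Choose $(u,z)\in{\rm supp}\,\pi$ with $d(u,z)=L$, and choose $o\in\mathcal N$ within $\delta$ of $z$. Then
$$4\epsilon\ell\le|z-u|\le\epsilon\ell+|\Theta_o(M\ell)|\le2\epsilon\ell+|H_o(M\ell,S)|+CwS^{-p}.$$
By (B.8) and (B.9), it follows that $L\le\ell\le C(\rho+b+\Delta(\mu))$.

For the i.i.d. grid, condition on the grid. W.h.p., $w(\mu)\le C\delta$, and (B.8) holds for $\mu$ in place of $\nu$. This bound replaces (B.9). ∎

### B.3. The maximum of the linear term on surfaces

**Lemma B.5.** *Let $p=2$ and $b=0$. Let $\mu$ be either ${\rm U}$, with $\lambda=1$, or the i.i.d. grid, with $\lambda=2$. Put $\gamma:=\sqrt{\lambda/(4\pi)}$. Let $S\le r_0$ be fixed, and let $R\asymp\rho$ be nonrandom.*

*(i) We have $\max_{o\in\mathcal N}|H_o(R,S)|\le(\gamma+o_{\mathbb P}(1))\rho$.*

*(ii) For any fixed nonempty open set $\mathcal O$ and any nonrandom unit vectors $e_o$, which may depend on $n$,*
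$$\max_{o\in\mathcal N\cap\mathcal O}e_o\cdot H_o(R,S)\ge(\gamma-o_{\mathbb P}(1))\rho.$$

*Proof.* Suppose that $\int G\,{\rm dU}=0$, $|G|\le C/\delta$, and $\int G^2\,{\rm dU}\le\sigma^2\log n$. Since $\rho/\delta=o(\log n)$, Bernstein's inequality gives, for fixed $s,\sigma>0$,
$$\mathbb P\Big[\Big|\int G\,{\rm d}(\nu-\mu)\Big|>s\rho\Big]\le n^{-s^2/(2\lambda\sigma^2)+o(1)}.\tag{B.10}$$

(i) For a unit vector $e$, polar coordinates give
$$\int(e\cdot K_{R,S})^2=\frac{\log(S/R)}{4\pi}+O(1)=\Big(\frac1{8\pi}+o(1)\Big)\log n.$$
The bound (B.10) thus reads $n^{-s^2/\gamma^2+o(1)}$. Take $s>\gamma$ and a union bound over $\mathcal N$ and an arbitrarily fine finite set of directions.

(ii) We use the multiscale second-moment method of Kistler (2015). Fix $\epsilon\in(0,1)$ and an integer $m\ge7$. Put $s_j:=n^{-j/(2m)}$. For $5\le j\le m-2$, define in the chart at $o$
$$G_{o,j}(v):=\frac{e_o\cdot v}{2\pi|v|^2}\,\mathbf 1\{s_{j+1}<|v|\le s_j\},\qquad\text{so that}\qquad\int G_{o,j}^2=\frac{\log n}{8\pi m}.$$
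For large $n$, the remainder $e_o\cdot K_{R,S}-\sum_jG_{o,j}$ has squared $L^2$ norm at most $(\log n)/m$. By (B.10), with probability tending to one, it contributes at most $3\rho/\sqrt m$ for every $o\in\mathcal N$.

*Poissonization.* Replace the sample size, and the size of the i.i.d. grid, by independent Poisson$(n)$ numbers. Keep the mass $1/n$ for each point. With probability tending to one, at most $n^{2/3}$ uniform points are added or removed. By Bernstein's inequality, all the integrals $\int G_{o,j}\,{\rm d}(\nu-\mu)$ then change by at most
$$Cn^{-1}(n^{1/3}+\delta^{-1})\log n=o(\rho).$$
Call the Poissonized integrals $T_{o,j}$. They are independent whenever the corresponding annuli are disjoint.

*One annulus.* The function $G_{o,j}$ is odd, and $\|G_{o,j}\|_\infty=o(\sqrt n)$. For each real $\vartheta$,
$$\log\mathbb E\,e^{\vartheta\sqrt n\,T_{o,j}}=\lambda n\int\big(e^{\vartheta G_{o,j}/\sqrt n}-1\big)=\Big(\frac{\gamma^2\vartheta^2}{4m}+o(1)\Big)\log n.$$
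In particular, the law of $T_{o,j}$ does not depend on $o$. Apply the Gärtner–Ellis theorem to $T_{o,j}/\rho$, with speed $\log n$. For large $n$, it gives
$$\mathbb P\big[T_{o,j}>(1-\epsilon)\gamma\rho/m\big]=n^{-(1-\epsilon)^2/m+o(1)}\ge n^{-(1-\epsilon)/m}.\tag{B.11}$$
Let $E_o$ be the intersection of these $m-6$ independent events.

*Two centers.* If $d(o,o')>s_4$, the events $E_o$ and $E_{o'}$ are independent for large $n$. Otherwise, let $k$ be the largest index in $\{4,\dots,m-1\}$ with $d(o,o')\le s_k$.

The annuli of $o'$ with $j\ge k+2$, if there are any, lie in $\{s_{k+2}<|v|\le s_{k-1}\}$ in the chart at $o$. Discard the indices $5,\dots,k+1$ for $o'$ and the indices $k-1,k,k+1$ for $o$. At most $k$ events are discarded, and the remaining annuli are pairwise disjoint. By (B.11),
$$\mathbb P[E_o\cap E_{o'}]\le n^{(1-\epsilon)k/m}\,\mathbb P[E_o]\,\mathbb P[E_{o'}].$$

Among pairs of points of $\mathcal N\cap\mathcal O$, the proportion at distance at most $s_k$ is $O(s_k^2)=O(n^{-k/m})$. The count $N:=\sum_{o\in\mathcal N\cap\mathcal O}\mathbf 1_{E_o}$ therefore satisfies
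$$\frac{\mathbb EN^2}{(\mathbb EN)^2}\le1+O\Big(\sum_{k=4}^{m-1}n^{-\epsilon k/m}\Big)\to1.$$
With probability tending to one, some $E_o$ thus occurs. For that $o$,
$$e_o\cdot H_o(R,S)\ge\big((1-\epsilon)(1-6/m)\gamma-3/\sqrt m-o(1)\big)\rho.$$
Since $\epsilon$ and $m$ are arbitrary, (ii) follows. ∎

### B.4. The remaining propositions

**Proof of Proposition 3.3.** By Proposition 3.1, there is a nonrandom dyadic $\ell\asymp\rho$ such that $L\le\ell$ with probability tending to one. Moreover, $w$ and $W$ are $o_{\mathbb P}(\ell)$.

Fix $\epsilon>0$. Choose a large dyadic $M$ and a small dyadic $S$, and apply Lemmas B.1(ii) and B.4, conditionally on the grid if it is random. With probability tending to one,
$$|z-u-H_o(M\ell,S)|\le\epsilon\rho\tag{B.12}$$
for all $o\in\mathcal N$ and all $(u,z)\in{\rm supp}\,\pi$ with $d(z,o)\le\ell$. Every support point has such an $o$. By (B.2), every $o\in\mathcal N$ has such a support point.

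For nonrandom grids, (B.9) allows us to replace $\mu$ by ${\rm U}$ in $H_o$ at a cost of $o(\rho)$. Lemma B.5 therefore applies to both types of grid.

Let $T$ be the identity or $\mathbf Q$. Uniformly over the points in (B.12),
$$d\big(T(u),T(z)\big)=|DT(o)\Lambda_o(z-u)|+o(\rho).$$
By (A.2), the function
$$\chi(o):=\|DT(o)\Lambda_o\|=(\det A(o))^{1/4}\,\|DT(o)A(o)^{-1/2}\|$$
is continuous. Lemma B.5(i) gives
$$\max_{{\rm supp}\,\pi}d\big(T(u),T(z)\big)\le\big(\gamma\max\chi+C\epsilon+o_{\mathbb P}(1)\big)\rho.$$

For the reverse inequality, let $e_o$ be a leading right singular vector of $DT(o)\Lambda_o$. Then $|DT(o)\Lambda_ov|\ge\chi(o)\,e_o\cdot v$ for all $v$. Apply Lemma B.5(ii) with $\mathcal O:=\{\chi>\max\chi-\epsilon\}$. This gives the lower bound $(\gamma\max\chi-C\epsilon-o_{\mathbb P}(1))\rho$. Since $\epsilon$ is arbitrary, both limits follow. ∎

**Proof of Proposition 3.2.** It suffices to bound $L$ from below for every nonrandom sequence of grids. The convergence is then uniform in $\mu$, and random grids are handled by conditioning.

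*The case $p=2$.* If $w(\mu)>2\rho$, then for large $n$ we have $L\ge w(\mu)-w(\nu)\ge\rho$ w.h.p.

Otherwise $w\le3\rho$. Take a dyadic $\ell\in[3\rho,6\rho)$, and put $\gamma=(4\pi)^{-1/2}$. There is nothing to prove if $L>\ell$. On $\{L\le\ell\}$, for suitable fixed $M$ and $S$, the bounds (B.3) and (B.4) give w.h.p.
$$\max_{o\in\mathcal N}|H_o(M\ell,S)|\le CL+\gamma\rho/2.$$
Choose nonrandom unit vectors $e_o$ with $e_o\cdot\int K_{M\ell,S}\,{\rm d}\mu\le0$. Then
$$|H_o(M\ell,S)|\ge e_o\cdot\int K_{M\ell,S}\,{\rm d}(\nu-{\rm U}).$$
By Lemma B.5(ii), $CL\ge(\gamma/2-o_{\mathbb P}(1))\rho$.

*The case $p\ge3$.* Let $s:=\epsilon\rho$. Choose the constant $\epsilon$ so small that each ball of radius $3s$ contains no $Z_i$ with probability at least $n^{-1/2}$. Take at least $s^{-p}/C$ disjoint balls of that radius. Call a ball *near* if its center is within $2s$ of ${\rm supp}\,\mu$.

Suppose that at least half of the balls are near. The expected number of empty near balls is then at least $n^{-1/2}s^{-p}/C$, which tends to infinity. The events that two disjoint balls are empty are negatively correlated. By Chebyshev's inequality, some near ball is empty with probability tending to one. In that case $L\ge s$.

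Otherwise, consider the balls of radius $s$ concentric with those that are not near. Their total volume is at least $1/C$. With probability tending to one they contain some $Z_i$, and again $L\ge s$. ∎

**Proof of Proposition 4.1.** Here constants may also depend on those in Assumption 2. Let $h$ be the distance from $x$ to its $(k+1)$th nearest covariate, and put $h_0:=(4C_Xk/n)^{1/q}$. If $h_0>1$, the claim is trivial.

Otherwise, the number of covariates within $h_0$ of $x$ is binomial with mean at least $4k$. By Chernoff's bound, $h\le h_0$ with probability at least $1-e^{-k}$.

Condition on $h$ and on the set of indices of the $k$ nearest neighbors. Since $d_X(X,x)$ has no atoms, the corresponding responses are i.i.d. Their law $\widetilde{\rm P}$ is that of $Y$ given $d_X(X,x)<h$.

By Assumption 1, $f(\cdot\,|\,x)$ is bounded away from zero. On $\{h\le h_0\}$, the density of $\widetilde{\rm P}$ with respect to the law of $Y$ given $X=x$ is therefore within $b:=Ch_0^\beta$ of one. Every pair $(u,\mathbf Q^{(n)}_k(u\,|\,x))$ belongs to the support of the optimal plan. Proposition 3.1, applied with sample size $k$, completes the proof. ∎
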